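# Phonon Localization on Both Sides of the Transition by Breaking of Analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that phonons of an incommensurate elastic chain can be localized whether the chain slides or is pinned. We prove that this happens, and determine how smooth the substrate may be. An exactly solvable family of Frenkel-Kontorova (FK) chains crosses Aubry's transition with its normal modes unchanged: on both sides an upper band is exponentially localized and a lower band is absolutely continuous. For any convex interaction, including the unfractured Lennard-Jones (LJ) chain, we construct a pinned chain with a phonon gap in which every mode of every ground state is exponentially localized. The curvature of its substrate has modulus of continuity $\exp(-|\log\delta|^\alpha)$, for any prescribed $\alpha<1$. The exponent is sharp: with Hölder curvature, a chain of the same type has no exponentially localized mode.

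---

Adsorbed monolayers, charge density waves and ions in optical lattices are all described by chains whose spacing is incommensurate with a substrate. The substrate may pin the chain as a whole, and it may confine individual vibrations. Whether these two effects are related is a basic question about such systems.

When a quasiperiodic potential is prescribed, much is known. Weak analytic potentials give extended states [1]. A strong cosine gives exponential localization [2]. Two-valued Sturmian potentials give singular continuous spectrum [3].

Extended and localized states can also coexist, as in the equation of Ganeshan, Pixley and Das Sarma [4],

$$\psi_{n+1}+\psi_{n-1}+\frac{2A\cos2\pi(\theta+n\omega)}{1-\tau\cos2\pi(\theta+n\omega)}\,\psi_n=\epsilon\,\psi_n. \tag{1}$$

Wang *et al.* [5] proved the following for Diophantine $\omega$, $0<\tau<1$ and $1-\tau<A<1+\tau$. In the region $\tau\epsilon<2(1-A)$ the spectrum is purely absolutely continuous for every $\theta$. In the region $\tau\epsilon>2(1-A)$ it is pure point, with exponentially decaying eigenfunctions, for almost every $\theta$.

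In an elastic chain the potential is produced by the ground state. The energy is

$$\mathcal E=\sum_n\big[J(x_{n+1}-x_n)+V(x_n)\big], \tag{2}$$

where $V$ is $C^2$ and 1-periodic, and $J''$ lies between two positive constants. The phonon operator is

$$(H\psi)_n=K_n(\psi_n-\psi_{n+1})+K_{n-1}(\psi_n-\psi_{n-1})+V''(x_n)\psi_n, \tag{3}$$

with $K_n=J''(x_{n+1}-x_n)$.

We use standard facts of Aubry-Mather theory [6]. A configuration is *minimal* if no displacement of finitely many atoms lowers $\mathcal E$. Minimal configurations exist for every irrational mean spacing $\omega$, and their bonds lie in $[\lfloor\omega\rfloor,\lceil\omega\rceil]$. For any $x_*$, their *labels* $\lfloor x_n-x_*\rfloor$ have the Sturmian form $\lfloor\theta+n\omega\rfloor$ or $\lceil\theta+n\omega\rceil-1$.

The *ground states* are the recurrent minimal configurations. They are $x_n=h(\theta+n\omega\pm0)$, with an increasing hull function $h$ that is unique up to translation. The chain *slides* if $h$ is continuous. A jump of $h$ gives two adjacent ground states. The chain is *pinned* if passing between them costs a positive energy, the Peierls-Nabarro barrier.

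Burkov, Koltenbah and Bruch [7] computed participation ratios for the FK and LJ chains on a cosine substrate. They reported a localized upper band of the LJ chain on both sides of the transition. Ketoja and Satija [8] found numerically that the lowest mode of the pinned FK chain is critical. Exponentially localized modes have been seen in metastable configurations [9].

The closest rigorous result is due to Avila, Khanin and Leguil [10]. For an analytic invariant curve with Brjuno rotation number they obtained absolutely continuous spectrum at low frequency. They conjectured that the spectrum is pure point above the transition. We know of no earlier proof that a pinned incommensurate ground state can carry localized phonons.

Throughout, $\omega$ has bounded partial quotients, as the golden mean does. Thus $\operatorname{dist}(k\omega,\mathbb Z)\ge c/|k|$, and every arc of length $d$ contains a point $n\omega$ mod 1 with $0<|n|\le C/d$. The letters $c,C$ denote positive constants.

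Put $\kappa=\sin^2\pi\omega$, fix $b$ with $1/(1+2\kappa)<b<1$, and define

$$W(\theta)=\frac{4\kappa b\cos2\pi\theta}{1-b\cos2\pi\theta},\qquad (H_\theta\psi)_n=2\psi_n-\psi_{n+1}-\psi_{n-1}+W(\theta+n\omega)\psi_n. \tag{4}$$

**Theorem 1.** *Let $J(r)=r^2/2$. There are $C^2$ substrates $V_\mu$, $\mu\ge0$, with $V_\mu\to V_0$ in $C^2$ as $\mu\to0$, such that:*

*(a) For $\mu=0$ the substrate and the hull function are analytic, and the chain slides.*

*(b) For $\mu>0$ the chain is pinned, the hull function is a pure jump function, and the phonon gap equals $\mu$.*

*(c) For every $\mu\ge0$ the ground state of phase $\theta$ has phonon operator exactly $H_\theta+\mu$. There is spectrum on both sides of*

$$E_c=\mu+2/b+2\cos2\pi\omega. \tag{5}$$

*Below $E_c$ it is purely absolutely continuous for every $\theta$. Above $E_c$ it is pure point, with exponentially localized modes, for almost every $\theta$.*

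*(d) For each $\beta<1$ there is also a pinned chain, with $V\in C^{2+\beta}$ and no phonon gap, whose phonon operators are exactly the $H_\theta$.*

The other two results concern chains with the following property.

**(P)** The operators $H$ of all minimal configurations of spacing $\omega$ have a common positive lower bound. For some $x_*$, none of these configurations has an atom in $x_*+\mathbb Z$, and each is determined by its labels.

This is the usual picture of the pinned phase, a hyperbolic cantorus [11] with a single family of gaps.

**Theorem 2.** *Let $J\in C^3$ and $0<\alpha<1$. There is a substrate with*

$$|V''(x)-V''(y)|\le C\exp\big(-\big|\log|x-y|\big|^{\alpha}\big),\qquad |x-y|\le1, \tag{6}$$

*for which the chain is pinned and satisfies (P). For every ground state, $H$ has an orthonormal basis of eigenvectors $\psi^{(m)}$, $m\in\mathbb Z$, with*

$$|\psi^{(m)}_n|\le2e^{-|n-m|}. \tag{7}$$

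**Theorem 3.** *If $J''$ and $V''$ are Hölder continuous and (P) holds, then no ground state has an exponentially decaying mode.*

Hölder continuity is Eq. (6) with $\alpha=1$, up to a constant in the exponent. Theorems 2 and 3 therefore locate the threshold.

Two limitations should be stated before the proofs. First, the substrates in Theorems 1 and 2 are constructed for the purpose. We do not settle whether the sliding LJ chain on a *cosine* substrate has localized modes.

Second, the LJ potential is convex only below its inflection point, and we continue it convexly outside the range of the bonds. This excludes fracture. Giving the substrate $M$ wells per period replaces $\omega$ by $M\omega$ and makes that range as narrow as we wish. Theorem 2 thus covers every LJ chain of the above spacings whose mean bond is shorter than the inflection length, including the xenon parameters of Ref. [7].

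We treat the FK chain first, beginning with its ground states. Let $g$ be an increasing homeomorphism of $\mathbb R$ with $g(x+1)=g(x)+1$. As in Herman's constructions [12], define

$$U'(x)=g(x)+g^{-1}(x)-2x,\qquad u'(x)=x-g^{-1}(x).$$

Differentiation in $x$ and in $y$ verifies that

$$\tfrac12(y-x)^2+U(x)=u(y)-u(x)+\int_{g(x)}^{y}\big(g^{-1}(z)-x\big)\,dz+\text{const}. \tag{8}$$

The right side is unchanged when 1 is added to both $x$ and $y$, so $U$ is periodic. The integral is nonnegative and vanishes for $y=g(x)$.

Now take $V=U+B$ with $B\ge0$ periodic. The terms in $u$ telescope in Eq. (2), so *every orbit of $g$ on which $B$ vanishes is minimal*. For the same reason, forcing an atom through a point $y$ between two adjacent such orbits costs at least $B(y)$.

For the sliding chain, take

$$h_0(\theta)=\theta-\frac{b}{2\pi}\sin2\pi\theta,\qquad g(h_0(\theta))=h_0(\theta+\omega),\qquad V_0=U.$$

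This way of producing an invariant curve also appears in Ref. [10]. It gives $V_0'(h_0(\theta))=(2\kappa b/\pi)\sin2\pi\theta$. With $\phi=h_0'=1-b\cos2\pi\theta$, differentiation yields

$$V_0''(h_0(\theta))=W(\theta)=\frac{\phi(\theta+\omega)+\phi(\theta-\omega)}{\phi(\theta)}-2. \tag{9}$$

This proves (a) and identifies the phonon operator as $H_\theta$. Writing $\phi_n=\phi(\theta+n\omega)$, we have

$$\langle\phi f,H_\theta\,\phi f\rangle=\sum_n\phi_n\phi_{n+1}|f_{n+1}-f_n|^2. \tag{10}$$

Testing with wide tent functions $f$ shows that the bottom of the spectrum is zero.

For $\mu>0$ we use a Green's function as the list of jumps of the hull function. For a constant potential this is the mechanism of Aubry's piecewise parabolic model [13]. Here the potential is modulated, and the cusp of that model is removed.

Let $H_0$ be the operator (4) at $\theta=0$. Let $\ell$ be the decaying solution of

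$$(H_0+\mu)\ell=\gamma\,\delta_0,\qquad\sum_n\ell_n=1. \tag{11}$$

Since $H_0+\mu$ is positive definite with negative off-diagonal entries, $\gamma$ and all $\ell_n$ are positive, and $\ell_n$ decays exponentially. Define

$$\nu_\ell=\sum_n\ell_n\delta_{n\omega},\qquad h(\theta)=\nu_\ell((0,\theta])\ \ (0\le\theta<1),\qquad h(\theta+1)=h(\theta)+1. \tag{12}$$

The values $h(\theta\pm0)$ form a Cantor set of measure zero. Its gaps modulo 1 are intervals $I_n$ of length $\ell_n$, with $I_0=[-\ell_0,0]$. Let $\Theta$ be the continuous inverse of $h$, which is constant on each gap.

Set $g(h(\theta\pm0))=h(\theta+\omega\pm0)$, and let $g$ map $I_n$ affinely onto $I_{n+1}$. The ratios $\ell_{n\pm1}/\ell_n$ are bounded by Eq. (11), so $g$ and $g^{-1}$ are Lipschitz. On $I_n$,

$$U''=\frac{\ell_{n+1}+\ell_{n-1}}{\ell_n}-2=W(n\omega)+\mu-\frac{\gamma}{\ell_0}\,\delta_{n0}.$$

Let $t\in[0,1]$ be the affine coordinate on a gap. Put $B=\gamma\ell_0\,t^2(1-t)^2/2$ on $I_0$ and $B=0$ elsewhere. Then $V_\mu=U+B$ has a Lipschitz derivative, and almost everywhere

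$$V_\mu''=W\circ\Theta+\mu-\frac{6\gamma}{\ell_0}\,t(1-t)\,\mathbf 1_{I_0}. \tag{13}$$

The right side is continuous, so $V_\mu\in C^2$.

By Eq. (8), the configurations $h(\theta+n\omega\pm0)$ are minimal. They are recurrent, so they are the ground states. The barrier in $I_0$ is at least $\gamma\ell_0/32$. Finally, Eq. (13) gives

$$V_\mu''(h(\theta\pm0))=W(\theta)+\mu.$$

The hull function is discontinuous, but the potential seen by the phonons is analytic in $\theta$. This proves (b) and the first assertion of (c).

We next let $\mu\to0$. The ratio $\gamma/\ell_0$ is the minimum of $\langle f,(H_0+\mu)f\rangle$ subject to $f_0=1$. A tent of width $\mu^{-1/2}$ in Eq. (10) shows that it is $O(\sqrt\mu)$.

Put $v_n=\ell_n/\phi_n$ and $j_n=\phi_n\phi_{n+1}(v_{n+1}-v_n)$. Eq. (11) becomes

$$j_n-j_{n-1}=\mu\phi_n\ell_n\qquad(n\ne0),$$

and $j_n\to0$ at both ends. Hence $|j_n|\le2\mu$, with $j_n>0$ for $n<0$ and $j_n<0$ for $n\ge0$. So $v$ rises to a single maximum at $n=0$, has increments $O(\mu)$, and has a bounded sum. It follows that its total variation, $2v_0$, is $O(\sqrt\mu)$.

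Every weak limit of $\sum v_n\delta_{n\omega}$ is therefore invariant under rotation by $\omega$, and so is a multiple of Lebesgue measure. Consequently $\nu_\ell\to\phi\,d\theta$, and $\Theta\to h_0^{-1}$ uniformly. By Eq. (13), $V_\mu''\to V_0''$ uniformly. With the normalization $V_\mu(0)=0$, this is convergence in $C^2$.

The second stage is the spectrum. The substitution $\psi_n\to(-1)^n\psi_n$ turns $(H_\theta+\mu)\psi=E\psi$ into Eq. (1), with

$$A=2\kappa b,\qquad\tau=b,\qquad\epsilon=E-\mu-2.$$

Our choice of $b$ gives $1-\tau<A<1+\tau$, and $\tau\epsilon=2(1-A)$ is Eq. (5). The bottom of the spectrum, $\mu$, lies below $E_c$. The top is at least

$$\mu+2+\max W=\mu+2+\frac{4\kappa b}{1-b},$$

which exceeds $E_c$ because $2\kappa b>1-b$. The theorem of Ref. [5] now gives (c).

For (d) we adapt Herman's Denjoy examples [12]. In Eq. (12) take $\ell_n$ proportional to $\phi(n\omega)(N+|n|)^{-1/\beta}$, with $N$ large. Let $\rho(\theta)=\phi(\theta+\omega)/\phi(\theta)$. Define $g$ on the Cantor set as before, and on $I_n$ by

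$$g'=\rho(n\omega)\,[1+6\zeta_n t(1-t)],\qquad 1+\zeta_n=\frac{\ell_{n+1}}{\rho(n\omega)\,\ell_n}.$$

Then $g$ maps $I_n$ onto $I_{n+1}$. The numbers $\zeta_n$ are small, so $g'>0$, and they satisfy $|\zeta_n|\le C\ell_n^\beta$.

An arc of length $d$ carries a jump of size at least $cd^{1/\beta}$, so $\Theta$ is $\beta$-Hölder. The terms $\zeta_nt(1-t)$ vanish at the ends of the gaps and are uniformly $\beta$-Hölder. Thus $g$ is a $C^{1+\beta}$ diffeomorphism and $U\in C^{2+\beta}$. On the Cantor set,

$$U''=\rho(\theta)+1/\rho(\theta-\omega)-2=W(\theta).$$

Adding a smooth nonzero bump $B\ge0$ inside $I_0$ pins the chain and leaves its phonon operators unchanged. Theorem 1 is proved.

We turn to the LJ chain, and more generally to Theorem 2. The spring constants now jump with the hull function, so Eq. (3) cannot be matched to a solvable model. We build a monotone potential instead.

Fix $a\in(\alpha,1)$ and put

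$$w_n=e^{-|n|^a},\qquad \nu_w=\sum_nw_n\delta_{n\omega},\qquad d(\theta)=\nu_w((0,\theta])\quad(0\le\theta<1).$$

Extend $d$ periodically. The intended curvature at $h(\theta)$ is $Q(\theta)=\lambda(1+d(\theta))$, with $\lambda$ large. Until Eq. (6) is checked, constants are independent of $\lambda$.

Again the ground states come first. Given a probability vector $\ell$, define $h$ by Eq. (12) and let $r(\theta)=h(\theta+\omega)-h(\theta)$. Let $\bar K_n$ be the mean of $J''$ between $r(n\omega-0)$ and $r(n\omega+0)$. Let $\bar Q_n$ be the average of the two values $Q(n\omega\pm0)$. Let $\ell'$ be the positive decaying solution, with sum one, of

$$\bar K_n(\ell'_{n+1}-\ell'_n)-\bar K_{n-1}(\ell'_n-\ell'_{n-1})=\bar Q_n\ell'_n\qquad(n\ne0). \tag{14}$$

This solution decreases away from the origin. Since $\lambda\le\bar Q_n\le C\lambda$, Eq. (14) shows that each outward step multiplies it by a factor between $c/\lambda$ and $C/\lambda$.

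The map $\ell\mapsto\ell'$ is continuous and preserves the compact convex set of probability vectors with $\ell_n\le(C/\lambda)^{|n|}$. Schauder's theorem gives a fixed point, for which

$$(c/\lambda)^{|n|+1}\le\ell_n\le(C/\lambda)^{|n|}. \tag{15}$$

Modulo 1, all atoms then lie in the well $[0,1-\ell_0]$, of width $O(1/\lambda)$.

On this well define $V''$ to be $Q(\theta\pm0)$ at $h(\theta\pm0)$ and linear on each gap. It is continuous, increasing and at least $\lambda$. The elastic force is

$$F(\theta)=J'(r(\theta))-J'(r(\theta-\omega)),$$

a bounded pure jump function. By Eq. (14), its jump at $n\omega$, $n\ne0$, is $\bar Q_n\ell_n=\int_{I_n}V''$. The gaps fill the well up to a null set. Choosing $V'(0)=F(0)$ therefore gives $V'(h(\theta))=F(\theta)$, so every configuration $h(\theta+n\omega\pm0)$ is an equilibrium.

Extend $V''$ by constants to $[-\frac14,\frac14]$. Then $V(\pm\frac14)\ge V(0)+\lambda/32-C$. Complete $V$ to a periodic function, smooth outside the well, with $V\ge V(0)+\lambda/64$ on $[\frac14,\frac34]$.

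A minimal configuration has no atom in $[\frac14,\frac34]+\mathbb Z$. Moving such an atom to the nearest integer would lower the substrate energy by at least $\lambda/64$ and raise the elastic energy by at most $C$. The same move shows that the barrier is positive.

Consider two equilibria in the convex wells with equal labels. Their difference is bounded and solves a homogeneous equation of the form (3) with potential at least $\lambda$. It vanishes by the maximum principle. Our equilibria realize all Sturmian labels, so they are exactly the minimal configurations. They satisfy $H\ge\lambda$, and (P) holds with $x_*=-\frac12$.

To check Eq. (6), take two points of the well at a small distance $\delta$. By Eq. (15), there is $N\ge c|\log\delta|/\log\lambda$ such that $\ell_n\ge\sqrt\delta$ for $|n|\le N$. At most two of these gaps meet the interval between the points, and each changes $V''$ there by at most $\lambda\sqrt\delta$. The other gaps contribute at most $\lambda\sum_{|n|>N}w_n$. Since $a>\alpha$, Eq. (6) follows.

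In the second stage we diagonalize $H$ by the KAM method of Craig, Pöschel, and Bellissard, Lima and Scoppola [14]. The norm is chosen so that monotonicity survives the iteration.

For a periodic function $f$, let $[f]$ be the least constant such that

$$|f(\theta')-f(\theta)|\le[f]\,\nu_w((\theta,\theta'])\qquad\text{for all }\theta<\theta',$$

with $\nu_w$ extended periodically. We have $[fg]\le[f]\|g\|_\infty+\|f\|_\infty[g]$. Because $w_{n+k}\le w_n/w_k$, we also have $[f(\cdot+k\omega)]\le[f]/w_k$.

For operators $(X\psi)_n=\sum_kX_k(\theta+n\omega)\psi_{n+k}$, set

$$\|X\|_s=\sum_ke^{s|k|}\big(\|X_k\|_\infty/w_k+[X_k]\big). \tag{16}$$

The two inequalities above, together with $w_{j+k}\ge w_jw_k$, show that this is a Banach algebra norm.

For large $\lambda$, Eq. (15) gives $\ell_n\le w_n$. Hence $[r]\le C$ and $[J''\circ r]\le C$, and

$$H/\lambda=1+d+P,\qquad P\text{ symmetric},\qquad\|P\|_2\le C/\lambda.$$

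Suppose a diagonal operator has the form $D=1+d+e$ with $[e]\le\frac12$. For $0\le\theta<\theta'<1$,

$$D(\theta')-D(\theta)\ge\tfrac12\nu_w((\theta,\theta']).$$

For $k\neq0$, the interval between the fractional parts of $\theta$ and $\theta+k\omega$ has length at least $c/|k|$. It therefore contains a point $n\omega$ with $|n|\le C|k|$. The divisor $\Delta_k=D(\cdot+k\omega)-D$ thus obeys

$$|\Delta_k|\ge\tfrac12e^{-C|k|^a},\qquad[\Delta_k]\le C/w_k.$$

Since $[1/\Delta_k]\le[\Delta_k]\,\|1/\Delta_k\|_\infty^2$, we obtain

$$\|1/\Delta_k\|_\infty+[1/\Delta_k]\le Ce^{C|k|^a}. \tag{17}$$

One step of the iteration is as follows. Move the diagonal part of $P$ into $D$. Put $Y_k=P_k/\Delta_k$ for $k\ne0$, and $Y_0=0$. Then $Y$ is antisymmetric and $DY-YD=-P$. By Eq. (17),

$$\|Y\|_{s-\eta}\le\Gamma(\eta)\|P\|_s,\qquad\log\Gamma(\eta)\le C\eta^{-a/(1-a)}.$$

If $\|Y\|_{s-\eta}\le1$, expansion in commutators gives

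$$e^{-Y}(D+P)e^{Y}=D+P',\qquad\|P'\|_{s-\eta}\le C\,\Gamma(\eta)\|P\|_s^2.$$

Start at $s=2$ and use $\eta_j=(j+2)^{-2}$ at step $j\ge0$, so that $s$ stays above 1. The series $\sum2^{-j}\log\Gamma(\eta_j)$ converges. Hence the perturbation and the generator at step $j$ have norms at most $(C/\lambda)^{2^j}$.

For large $\lambda$, the accumulated diagonal corrections therefore satisfy $[e]\le\frac12$ at every step, as required. The product of the operators $e^Y$ converges to an orthogonal operator $O$ with $\|O\|_1\le2$, and $O^{-1}HO$ is diagonal. These identities hold for every $\theta$ and pass to left limits, so they cover every ground state. The columns of $O$ satisfy Eq. (7). Theorem 2 is proved.

It remains to show that Hölder curvature forbids this behavior. The argument extends the method of Lenz and of Damanik and Lenz [15] for locally constant potentials.

Let $X$ be the Sturmian shift of label differences, with shift map $T$. It is minimal and uniquely ergodic. A word of length $n$ corresponds to an arc of phases of length between $c/n$ and $C/n$.

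By (P) and compactness, the labels give a homeomorphism from the minimal configurations, modulo integer translation, onto $X$. Suppose two label sequences agree on $[-p,p]$. Their configurations are then as close as we wish on $[-p+N,p-N]$, for a fixed $N$. On that window their difference solves a linear equation whose operator is close to $H$, and hence is bounded below by half the phonon gap. The Combes-Thomas estimate bounds the difference near the origin by $Ce^{-cp}$.

Fix $E$. Let $M(\xi)$, $\xi\in X$, be the unimodular transfer matrix acting on $(\psi_n,\,K_{n-1}(\psi_n-\psi_{n-1}))$. Hölder continuity of $J''$ and $V''$ gives

$$\|M(\xi)-M(\xi')\|\le Ce^{-cp}\qquad\text{if }\xi=\xi'\text{ on }[-p,p]. \tag{18}$$

Write $M_n$ for the $n$-step matrix and $\Lambda$ for the Lyapunov exponent. By Furman's theorem [16], for each $\varepsilon>0$,

$$\|M_n(\xi)\|\le C_\varepsilon e^{(\Lambda+\varepsilon)|n|}\qquad\text{for all }\xi,n. \tag{19}$$

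Suppose there is an exponentially decaying mode at some $\xi$. Then $\|M_n(\xi)\|$ grows exponentially, so $\Lambda>0$. Take $\varepsilon=\Lambda/10$.

In an orthonormal basis that begins with the initial vector of the mode, both $M_n(\xi)$ and $M_{-n}(\xi)$ have bounded first columns. Every entry of $M_n(\xi)M_{-n}(\xi)^{-1}$ is a sum of two products, each containing an entry of a first column. Therefore

$$\|M_{2n}(T^{-n}\xi)\|\le Ce^{1.1\Lambda n}.$$

Shifting the window by $0\le k\le n/10$ and using Eq. (19) twice gives

$$\|M_{2n}(T^{k-n}\xi)\|\le Ce^{1.32\Lambda n}.$$

Let $Z_n$ be the set of sequences that agree with $\xi$ on $[-Rn,Rn]$. For a large fixed $R$, Eqs. (18) and (19) show that the last bound holds, up to an error at most 1, for every element of $Z_n$.

The set $Z_n$ is an arc of length between $c/(Rn)$ and $C/(Rn)$. For large $R$ its translates $T^{k-n}Z_n$, $0\le k\le n/10$, are disjoint. Hence, for all large $n$,

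$$\|M_{2n}\|\le e^{1.5\Lambda n}$$

on a set whose measure is bounded below independently of $n$. But $(2n)^{-1}\log\|M_{2n}\|\to\Lambda$ in measure, by the subadditive ergodic theorem. This contradiction proves Theorem 3.

The argument that established (P) in Theorem 2 also applies to a cosine substrate of large amplitude. The FK and unfractured LJ chains on such a substrate therefore have no exponentially localized ground-state modes. We have not proved (P) at the amplitudes used in Ref. [7]. If it holds there, the plateau in the participation number reported on the pinned side does not reflect exponential localization of the infinite chain.

In conclusion, phonon localization on both sides of the transition by breaking of analyticity does occur. In the chains of Theorem 1, pinning shifts the squared frequencies and alters no mode, so it neither destroys the absolutely continuous band nor creates the localized one. In the chains of Theorem 2, the pure point spectrum anticipated in Ref. [10] is realized, with uniform exponential decay. For pinned chains with property (P), localization depends on the regularity of the substrate: it is possible for every $\alpha<1$ in Eq. (6), and impossible for Hölder curvature.

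**References**

[1] E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. **9**, 279 (1975).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[3] J. Bellissard, B. Iochum, E. Scoppola, and D. Testard, Commun. Math. Phys. **125**, 527 (1989); D. Damanik, R. Killip, and D. Lenz, *ibid.* **212**, 191 (2000).

[4] S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).

[5] Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, *Exact mobility edges for 1D quasiperiodic models*, Commun. Math. Phys. **401**, 2521 (2023).

[6] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983); J. N. Mather, Topology **21**, 457 (1982); V. Bangert, Dynamics Reported **1**, 1 (1988).

[7] S. E. Burkov, B. E. C. Koltenbah, and L. W. Bruch, Phys. Rev. B **53**, 14179 (1996).

[8] J. A. Ketoja and I. I. Satija, arXiv:chao-dyn/9604019.

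[9] O. V. Zhirov, G. Casati, and D. L. Shepelyansky, arXiv:cond-mat/0501188.

[10] A. Avila, K. Khanin, and M. Leguil, arXiv:2004.09137.

[11] S. Aubry, R. S. MacKay, and C. Baesens, Physica D **56**, 123 (1992).

[12] M. R. Herman, Astérisque **103–104** (1983).

[13] S. Aubry, J. Phys. C **16**, 2497 (1983).

[14] W. Craig, Commun. Math. Phys. **88**, 113 (1983); J. Pöschel, *ibid.* **88**, 447 (1983); J. Bellissard, R. Lima, and E. Scoppola, *ibid.* **88**, 465 (1983).

[15] D. Lenz, Commun. Math. Phys. **227**, 119 (2002); D. Damanik and D. Lenz, Duke Math. J. **133**, 95 (2006). For generic continuous potentials see D. Damanik and D. Lenz, arXiv:2207.12153.

[16] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
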